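\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The supremum of a nonlinear SPDE has a density]
{A short proof that the supremum of a nonlinear SPDE has a density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
\partial_t u=-\kappa\,\partial_x^4u+\rho\,\partial_x^2u+b(u)+\sigma(u)\dot W
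\]
on an interval, with space-time white noise, Lipschitz coefficients, and $\sigma$
bounded above and away from zero. Karali, Stavrianidi, Tzirakis and Zoubouloglou
recently showed that the supremum of the solution is Malliavin differentiable and
has a density. We give a short proof of their theorems, which treats the second-
and fourth-order equations together and asks slightly less of the initial datum.
It rests on one estimate: in a norm with weight $e^{-\lambda t}$ and $\lambda$
large, the map from the forcing term to the solution is a small Lipschitz
perturbation of the identity. Neither the Malliavin derivative of the solution nor
small ball estimates are needed.
\end{abstract}

\keywords{Stochastic heat equation, supremum of a random field, absolute
continuity, Girsanov theorem, Malliavin calculus}
\subjclass[2020]{Primary 60H15; Secondary 60H07, 60G60, 60G30}

\maketitle
\tableofcontents

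\section{Introduction}

This paper concerns the law of the supremum of the solution to
\begin{equation}\label{eq:spde}
\partial_t u=-\kappa\,\partial_x^4u+\rho\,\partial_x^2u+b(u)+\sigma(u)\dot W
\quad\text{on }Q:=[0,T]\times[0,1],\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $u_0\in C([0,1])$ is deterministic and $\dot W$ is a space-time white noise
\cite{Walsh}. As in \cite{KSTZ}, there are three regimes.
\begin{enumerate}[label=(\roman*)]
\item\label{reg:D} The heat equation, $\kappa=0$ and $\rho=1$, with $u=0$ at
$x=0,1$. In this regime $u_0(0)=u_0(1)=0$.
\item\label{reg:N} The heat equation, $\kappa=0$ and $\rho=1$, with
$\partial_xu=0$ at $x=0,1$.
\item\label{reg:4} The fourth-order equation, $\kappa=1$ and $\rho\ge0$, with
$\partial_xu=\partial_x^3u=0$ at $x=0,1$.
\end{enumerate}
In Regime~\ref{reg:D} let $e_k(x)=\sqrt2\sin(k\pi x)$ for $k\ge1$. In the other
two let $e_0=1$ and $e_k(x)=\sqrt2\cos(k\pi x)$ for $k\ge1$. The Green's function
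is then always
\[
G_t(x,y)=\sum_k e^{-\mu_kt}e_k(x)e_k(y),\qquad
\mu_k=\kappa(k\pi)^4+\rho(k\pi)^2 ,
\]
and $u$ is the continuous mild solution:
\begin{equation}\label{eq:mild}
\begin{split}
u(t,x)=U(t,x)&+\int_0^t\!\int_0^1G_{t-s}(x,y)\,b(u(s,y))\,dy\,ds\\
&+\int_0^t\!\int_0^1G_{t-s}(x,y)\,\sigma(u(s,y))\,W(dy,ds),
\end{split}
\end{equation}
where $U(t,x)=\int_0^1G_t(x,y)u_0(y)\,dy$ for $t>0$ and $U(0,\cdot)=u_0$.

\subsection{Main result and assumptions}

Let $m$ be the order of the equation, so that $m=2$ in Regimes~\ref{reg:D} and
\ref{reg:N} and $m=4$ in Regime~\ref{reg:4}. Put
\[
\beta=\frac{m-1}{2},\qquad
Q_+=\begin{cases}(0,T]\times(0,1)&\text{in Regime~\ref{reg:D}},\\
(0,T]\times[0,1]&\text{in Regimes~\ref{reg:N} and \ref{reg:4}}.\end{cases}
\]
For $v\in C(Q)$ and a nonempty compact set $K\subset Q$, write $M_K(v)=\max_Kv$.

\begin{assumption}\label{ass:coef}
The functions $b,\sigma:\RR\to\RR$ are Lipschitz, and
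$C_\sigma^{-1}\le\sigma\le C_\sigma$ for some constant $C_\sigma>1$.
\end{assumption}

The next condition is used only for the density of the supremum over all of $Q$.

\begin{assumption}\label{ass:init}
There are a maximizer $x^*\in[0,1]$ of $u_0$ and a constant $C_0$ such that
\[
u_0(x^*)-u_0(y)\le C_0|y-x^*|^\beta,\qquad y\in[0,1].
\]
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:coef} hold. In each of the three regimes:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{main:a} $M_K(u)\in\DD^{1,2}$ for every nonempty compact $K\subset Q$,
and in particular for $K=Q$;
\item\label{main:b} $M_K(u)$ has a density with respect to Lebesgue measure for
every nonempty compact $K\subset Q_+$;
\item\label{main:c} if Assumption~\ref{ass:init} also holds, then $M_Q(u)$ has a
density with respect to Lebesgue measure.
\end{enumerate}
\end{theorem}

This contains both main results of \cite{KSTZ}, namely Theorems~1.3 and~1.5 there.
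Indeed, $u_0$ is bounded, so Assumption~\ref{ass:init} is a restriction only near
$x^*$. When $m=2$, the hypothesis in \cite{KSTZ} is that $u_0$ is
$\alpha$-H\"older near $x^*$ for some $\alpha>1/2$. When $m=4$, it is that $u_0$ is
$C^{1,\alpha}$ near $x^*$ for some $\alpha>1/2$, with $u_0'(x^*)=0$ (which is
automatic if $0<x^*<1$). These give Assumption~\ref{ass:init} with $\beta=1/2$ and
$\beta=3/2$ respectively, and would still do so for $\alpha=1/2$.

\subsection{Literature review and proof technique}

Densities for the value of the solution at a fixed point were obtained by Malliavin
calculus in \cite{PZ,BP} for the heat equation and in \cite{CW} for the
Cahn--Hilliard equation. Fournier and Printems \cite{FP} reached such results
without Malliavin calculus, by freezing the coefficients over a short time. For
suprema, the usual tool is the criterion of Nualart and Vives \cite{NV}, which asks
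that the Malliavin derivative be nonzero wherever the maximum is attained. Finer
results are known for the Brownian sheet \cite{FN} and for the linear stochastic
heat equation \cite{DP}.

The nonlinear equation was treated by Karali, Stavrianidi, Tzirakis and
Zoubouloglou \cite{KSTZ}, who verify the Nualart--Vives criterion. They bound the
moments of $D_{s,y}u(t,x)$, prove that $Du$ is H\"older continuous as an
$L^2(Q)$-valued field, derive small ball estimates for its norm, and use a grid
argument to show that this norm vanishes nowhere in $Q_+$. The second- and
fourth-order equations require separate families of kernel estimates.

We compare solutions instead of differentiating them. Let $S(f)$ be the solution of
\eqref{eq:mild} with $U$ replaced by $f$. The contraction argument that constructs
$S$, carried out in a supremum norm with weight $e^{-\lambda t}$, shows that
$f\mapsto S(f)-f$ has Lipschitz constant $O(\lambda^{-1/8})$. We use this twice.
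First, rotating the noise by an angle $\theta$ towards an independent copy changes
$u$ by $O(\theta)$ uniformly on $Q$, and this gives \ref{main:a}. Second, adding a
suitable drift of size $a$ that grows like $e^{\lambda t}$ raises the solution at a
positive rate in $a$ on all of $K$ at once, with probability close to one. The
maximum then rises too, wherever it is attained, so it is unlikely to lie in a given
null set. Girsanov's theorem removes the drift and gives \ref{main:b}.

The ingredients have known sources. Exponentially weighted norms are due to Bielecki
\cite{Bie}. The description of $\DD^{1,2}$ by coupling can be found in Geiss and
Ylinen \cite{GY}, and was applied to SDEs by Geiss and Zhou \cite{GZ}. Studying a
law along a one-parameter family of admissible transformations is the idea of the
fibering method of Davydov and Lifshits \cite{DL,Dav}, and the use of adapted
Girsanov shifts goes back to Bismut \cite{Bis}. For one-dimensional jump diffusions,
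Nakagawa and Suzuki \cite{NS} also look for a direction that raises the whole path;
they find it by solving the linearized equation explicitly. Finally, the passage from
\ref{main:b} to \ref{main:c} by a Gaussian approximation and a zero--one law is the
argument of \cite[Sections~4.2.4 and~5.2.4]{KSTZ}, which we shorten and run once for
all regimes. Our contribution is the observation that the weighted contraction
estimate can replace the entire analysis of $Du$. We do not recover the regularity of
$Du$ established along the way in \cite{KSTZ}, and we use no result of that paper.

\subsection{Notation}

Points of $Q$ are written $z=(t,x)$. We set $\HH=L^2(Q)$ and write
$\|\cdot\|_{L^q}$ for the norm of $L^q(\Omega)$. Throughout, $p>16$ is a fixed
exponent. The letters $C,c$ denote positive constants that may depend on
$T,\rho,b,\sigma,u_0,p$, but never on the parameters $\lambda,\theta,a,n$ below. We
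will use that $k^2\le\mu_k\le Ck^m$. For $\lambda\ge0$ and $z=(t,x)\in Q$, define
\[
g^\lambda_z(s,y)=\one_{\{s<t\}}\,e^{-\lambda(t-s)}G_{t-s}(x,y),
\qquad g_z=g_z^0 .
\]

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains two general criteria and the facts about $G$ that
we need. Section~\ref{sec:aux} proves the weighted estimate for the solution map.
The three parts of Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elements of Malliavin calculus}

Let $F=F(W)$ be square integrable, with Wiener chaos expansion
$F=\sum_{n\ge0}F_n$. Then $F\in\DD^{1,2}$ if and only if
$\sum_nn\,\E F_n^2<\infty$ \cite[Proposition~1.2.2]{Nua}. Let $W'$ be an independent
copy of $W$. For every $\theta$,
\[
W^\theta=W\cos\theta+W'\sin\theta
\]
is again a white noise, and Mehler's formula \cite[Section~1.4.1]{Nua} gives
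$\E[F(W)F(W^\theta)]=\sum_n\cos^n\!\theta\;\E F_n^2$ for $0<\theta\le1$.

\begin{lemma}[cf.\ \cite{GY}]\label{lem:D12}
If $\|F(W^\theta)-F(W)\|_{L^2}\le C\theta$ for $0<\theta\le1$, then $F\in\DD^{1,2}$.
\end{lemma}

\begin{proof}
By Mehler's formula, the hypothesis reads
$\sum_n2\theta^{-2}(1-\cos^n\theta)\,\E F_n^2\le C^2$. Letting $\theta\downarrow0$,
Fatou's lemma gives $\sum_nn\,\E F_n^2\le C^2$.
\end{proof}

\subsection{Two classical theorems and a criterion for null sets}

We use the theorems of Kolmogorov and Girsanov in the following forms.

\emph{Kolmogorov} \cite[Corollary~1.2]{Walsh}. Suppose that a random field $V$ on
$Q$ satisfies $V(0,0)=0$ and $\|V(z)-V(z')\|_{L^p}\le A|z-z'|^{1/8}$ for all $z,z'$.
Since $p/8>2$, it has a continuous version, and $\|\sup_Q|V|\,\|_{L^p}\le CA$.

\emph{Girsanov} \cite[Theorem~10.14]{DZ}. If $\eta$ is a bounded predictable field,
then
\begin{equation}\label{eq:girsanov}
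\Lambda=\exp\Big(-\int_Q\eta\,dW-\frac12\int_Q\eta^2\,dy\,ds\Big)
\end{equation}
has mean one, and $W(dy,ds)+\eta\,dy\,ds$ is a white noise, for the same filtration,
under the probability measure $\Lambda\,d\PP$.

The next lemma takes the place of the Bouleau--Hirsch criterion.

\begin{lemma}\label{lem:null}
Let $(X_a)_{0\le a\le1}$ be square integrable random variables and let
$L,\delta,\varepsilon>0$. Suppose that, whenever $a>a'$,
\[
\|X_a-X_{a'}\|_{L^2}\le L(a-a')
\qquad\text{and}\qquad
\PP\big(X_a-X_{a'}<\delta(a-a')\big)\le\varepsilon .
\]
If $N\subset\RR$ is compact and Lebesgue-null, then $\PP(X_a\in N)\le\varepsilon$
for almost every $a$.
\end{lemma}

\begin{proof}
A Lipschitz curve in a Hilbert space is differentiable almost everywhere and is the
integral of its derivative. Let $Y\in L^2([0,1]\times\Omega)$ be the derivative of
$a\mapsto X_a\in L^2(\Omega)$. For almost every $a$, the variable $Y_a$ is an $L^2$
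limit of difference quotients, so $\PP(Y_a<\delta)\le\varepsilon$. We work with the
version $X_a=X_0+\int_0^aY_r\,dr$, whose paths are absolutely continuous.

An absolutely continuous function $f$ satisfies $f'=0$ almost everywhere on
$f^{-1}(N)$. Indeed, take continuous functions $\chi_j\downarrow\one_N$ and pass to
the limit in $\int_0^a\chi_j(f)f'=\int_{f(0)}^{f(a)}\chi_j$. This gives
$\int_0^a\one_N(f)f'=0$ for all $a$. Applying this fact to the paths of $X$ and using
Fubini's theorem, we get
$\PP(X_a\in N)\le\PP(Y_a=0)\le\varepsilon$ for almost every $a$.
\end{proof}

\subsection{Green's function estimates}

The first lemma follows from Parseval's identity. The trigonometric sum in its second
part was used for the same purpose in \cite{KSTZ}.

\begin{lemma}\label{lem:green}
For $\lambda\ge1$ and $z,z'\in Q$,
\begin{equation}\label{eq:incr}
\|g_z^\lambda-g_{z'}^\lambda\|_\HH\le C\lambda^{-1/8}|z-z'|^{1/8}.
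\end{equation}
For integers $n\ge2$ with $n^{-m}\le T$, and for $x\in[1/n,1-1/n]$,
\begin{equation}\label{eq:lower}
\|g_{(n^{-m},x)}\|_\HH\ge c\,n^{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\nu_k=\lambda+\mu_k$. Apply Parseval's identity in $y$ and extend the integral
in $s$ to $\RR$. This gives
\[
\|g_z^\lambda-g_{z'}^\lambda\|_\HH^2\le\sum_k
\frac{(e_k(x)-e_k(x'))^2+2e_k(x)e_k(x')\big(1-e^{-\nu_k|t-t'|}\big)}{2\nu_k}.
\]
Since $|e_k|\le\sqrt2$ and $|e_k'|\le Ck\le C\nu_k$, the numerator is at most
$C\min\{1,\nu_k|z-z'|\}\le C(\nu_k|z-z'|)^{1/4}$. Now \eqref{eq:incr} follows from
\[
\sum_k\nu_k^{-3/4}\le\lambda^{-3/4}+\int_0^\infty(\lambda+r^2)^{-3/4}\,dr
\le C\lambda^{-1/4}.
\]

For $1\le k\le n$ we have $\mu_kn^{-m}\le C$ and $e_k(x)^2=1\pm\cos(2k\pi x)$, the
sign depending only on the regime. Also
$|\sum_{k=1}^n\cos(2k\pi x)|\le1/\sin(\pi x)\le n/2$. Hence
\[
\|g_{(n^{-m},x)}\|_\HH^2\ge\sum_{k=1}^ne_k(x)^2\int_0^{n^{-m}}e^{-2\mu_ks}\,ds
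\ge c\,n^{1-m}=c\,n^{-2\beta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:U}
The function $U$ is continuous on $Q$. Under Assumption~\ref{ass:init},
\begin{equation}\label{eq:U}
|U(t,x)-u_0(x^*)|\le C\big(|x-x^*|+t^{1/m}\big)^\beta,\qquad(t,x)\in Q.
\end{equation}
\end{lemma}

\begin{proof}
Extend $u_0$ to a continuous $2$-periodic function on $\RR$, odd in
Regime~\ref{reg:D} and even otherwise. Let $q_t$ be the function with Fourier
transform $e^{-\xi^2}$ if $m=2$, and $e^{-\xi^4-\rho\sqrt t\,\xi^2}$ if $m=4$. For
$0\le t\le T$ these form a bounded family in the Schwartz space, so
$|q_t(r)|\le C(1+|r|)^{-3}$. Moreover $\int q_t=1$ and
$\widehat q_t(\pm k\pi t^{1/m})=e^{-\mu_kt}$. Comparing Fourier coefficients in $x$,
we find
\[
U(t,x)=\int_\RR q_t(r)\,u_0(x-t^{1/m}r)\,dr ,
\]
and continuity follows by dominated convergence.

Under Assumption~\ref{ass:init}, the extension satisfies
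$|u_0(y)-u_0(x^*)|\le C|y-x^*|^\beta$ for all $y\in\RR$. Since it is bounded, only
$y$ near $x^*$ need be considered. This is immediate for $0<x^*<1$. If $x^*$ is an
endpoint, then $|u_0-u_0(x^*)|$ is symmetric about $x^*$ (in Regime~\ref{reg:D},
because $u_0(x^*)=0$). Inserting this bound in the integral gives \eqref{eq:U}, as
$\beta\le3/2$.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

Fix a filtration, satisfying the usual conditions, for which $W$ is a white noise.
Let $\XX$ be the Banach space of continuous adapted fields $v$ on $Q$ for which the
equivalent norms
\[
\|v\|_\lambda=\Big\|\sup_{(t,x)\in Q}e^{-\lambda t}|v(t,x)|\,\Big\|_{L^p},
\qquad\lambda\ge1,
\]
are finite. For $v\in\XX$ set
\[
Iv(z)=\int_Qg_z\,v\,dy\,ds,\qquad Jv(z)=\int_Qg_z\,v\,dW .
\]

\begin{lemma}\label{lem:conv}
The fields $Iv$ and $Jv$ have versions in $\XX$, and
\[
\|Iv\|_\lambda+\|Jv\|_\lambda\le C\lambda^{-1/8}\|v\|_\lambda,\qquad\lambda\ge1 .
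\]
\end{lemma}

\begin{proof}
Let $w(s,y)=e^{-\lambda s}v(s,y)$ and
$V(z)=e^{-\lambda t}Jv(z)=\int_Qg_z^\lambda w\,dW$. By the Burkholder--Davis--Gundy
inequality and \eqref{eq:incr},
\[
\|V(z)-V(z')\|_{L^p}
\le C\|g_z^\lambda-g_{z'}^\lambda\|_\HH\,\big\|\sup_Q|w|\,\big\|_{L^p}
\le C\lambda^{-1/8}\|v\|_\lambda\,|z-z'|^{1/8}.
\]
The Cauchy--Schwarz inequality gives the same bound for $e^{-\lambda t}Iv(z)$. Both
fields vanish at $t=0$, so Kolmogorov's theorem applies.
\end{proof}

\begin{lemma}\label{lem:S}
For each $f\in\XX$, the equation $v=f+Ib(v)+J\sigma(v)$ has a unique solution
$v=S(f)$ in $\XX$. There is $\lambda_0\ge1$ such that, for all $\lambda\ge\lambda_0$
and $f,f'\in\XX$,
\begin{align}
\|S(f)-S(f')\|_\lambda&\le2\|f-f'\|_\lambda,\label{eq:lip}\\
\|S(f)-S(f')-(f-f')\|_\lambda&\le C\lambda^{-1/8}\|f-f'\|_\lambda.\label{eq:id}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conv}, the map $\Phi(v)=Ib(v)+J\sigma(v)$ sends $\XX$ to itself and
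has Lipschitz constant at most $C\lambda^{-1/8}$ for $\|\cdot\|_\lambda$. Choose
$\lambda_0$ so that this is at most $1/2$ for $\lambda\ge\lambda_0$. Banach's fixed
point theorem then gives $S(f)$. The identity
\[
S(f)-S(f')-(f-f')=\Phi(S(f))-\Phi(S(f'))
\]
yields first \eqref{eq:lip} and then \eqref{eq:id}.
\end{proof}

The solution of \eqref{eq:mild} is $u=S(U)$. We record two standard consequences of
this construction. As the limit of the Picard iterates, $u$ is a measurable function
of the driving noise, adapted to the filtration of that noise, and this function is
the same on every filtered probability space. In particular, the law of $u$ is
uniquely determined. Also, since any $p>16$ is allowed, $\sup_Q|S(f)|$ has moments of
all orders when $f$ is deterministic.

\section{Proof of the theorem}\label{sec:proof}

We will use repeatedly that
\begin{equation}\label{eq:max}
\|M_K(v)-M_K(v')\|_{L^2}\le e^{\lambda T}\|v-v'\|_\lambda,\qquad v,v'\in\XX .
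\end{equation}

\subsection{Malliavin differentiability of the supremum}

Take the filtration generated by $W$ and $W'$, and let $J'$ be the operator $J$ with
$W'$ in place of $W$. Let $u^\theta$ be the solution of \eqref{eq:mild} driven by
$W^\theta$. Its stochastic integral term equals
$\cos\theta\,J\sigma(u^\theta)+\sin\theta\,J'\sigma(u^\theta)$, and so
\[
u^\theta=S(U+f^\theta),\qquad
f^\theta=(\cos\theta-1)\,J\sigma(u^\theta)+\sin\theta\,J'\sigma(u^\theta).
\]
Since $\sigma$ is bounded, Lemma~\ref{lem:conv} gives
$\|f^\theta\|_{\lambda_0}\le C\theta$ for $0<\theta\le1$. By \eqref{eq:lip} and
\eqref{eq:max},
\[
\|M_K(u^\theta)-M_K(u)\|_{L^2}\le C\theta .
\]
As $M_K(u)\in L^2(\Omega)$, Lemma~\ref{lem:D12} proves
Theorem~\ref{thm:main}\ref{main:a}.\qed

\subsection{Existence of a density for the supremum over compact subsets}
\label{sec:compact}

Fix a nonempty compact set $K\subset Q_+$ and a compact Lebesgue-null set
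$N\subset\RR$. By inner regularity of the law of $M_K(u)$, it suffices to show that
$\PP(M_K(u)\in N)=0$.

Let $\varphi(x)=\sin(\pi x)$ and $\mu=\pi^2$ in Regime~\ref{reg:D}, and let
$\varphi=1$ and $\mu=0$ otherwise. Then
$\int_0^1G_t(x,y)\varphi(y)\,dy=e^{-\mu t}\varphi(x)$. The function
$\ell(t,x)=t\varphi(x)$ is positive on $Q_+$, so
\[
\delta:=\tfrac12\min_K\ell>0 .
\]
For $\lambda\ge\lambda_0$, put $\psi=e^{\lambda t}\ell$ and $h=(\partial_t+\mu)\psi$.
Then $h$ is bounded, $Ih=\psi$, and $\|\psi\|_\lambda=T$. Define
\[
u_a=S(U+a\psi),\qquad X_a=M_K(u_a),\qquad 0<a\le1,
\]
and $X_0=M_K(u)$. Thus $u_a$ solves \eqref{eq:spde} with the additional drift $ah$.

\medskip\noindent\emph{Step 1: the drift raises the maximum.}
Let $0\le a'<a\le1$. By \eqref{eq:lip} and \eqref{eq:max},
\[
\|X_a-X_{a'}\|_{L^2}\le2Te^{\lambda T}(a-a').
\]
By \eqref{eq:id}, the random variable
\[
\Delta=\sup_Q\Big|\,e^{-\lambda t}\,\frac{S(U+a\psi)-S(U+a'\psi)}{a-a'}-\ell\,\Big|
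\]
satisfies $\E\Delta\le C\lambda^{-1/8}$. On the event $\{\Delta\le\delta\}$, we have
$S(U+a\psi)\ge S(U+a'\psi)+\delta(a-a')$ at every point of $K$, and therefore
$X_a\ge X_{a'}+\delta(a-a')$. By Markov's inequality,
\[
\PP\big(X_a-X_{a'}<\delta(a-a')\big)\le C\delta^{-1}\lambda^{-1/8}.
\]
Lemma~\ref{lem:null} now gives
\begin{equation}\label{eq:small}
\PP(X_a\in N)\le C\delta^{-1}\lambda^{-1/8}\qquad\text{for almost every }a\in(0,1].
\end{equation}

\medskip\noindent\emph{Step 2: removing the drift.}
Choose $a>0$ for which \eqref{eq:small} holds, and so small that
$a^2C_\sigma^2\|h\|_\HH^2\le\log2$. The field $\eta=ah/\sigma(u_a)$ is bounded and
predictable, with $\int_Q\eta^2\le\log2$. Let $\Lambda$ be as in
\eqref{eq:girsanov}. Since $\Lambda^2$ is $\exp(\int_Q\eta^2)$ times the density
\eqref{eq:girsanov} associated with $2\eta$, we have $\E\Lambda^2\le2$.

Because $I(\sigma(u_a)\eta)=a\psi$, the field $u_a$ solves \eqref{eq:mild} with $W$
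replaced by $W(dy,ds)+\eta\,dy\,ds$, which is a white noise under $\Lambda\,d\PP$. By
the Cauchy--Schwarz inequality, $\sup_Q|u_a|$ has a finite $p$-th moment under this
measure too. Hence the law of $u_a$ under $\Lambda\,d\PP$ is the law of $u$ under
$\PP$, and
\[
\PP(M_K(u)\in N)=\E\big[\Lambda\,\one_{\{X_a\in N\}}\big]
\le\big(2\,\PP(X_a\in N)\big)^{1/2}\le C\delta^{-1/2}\lambda^{-1/16}.
\]
Neither the left-hand side nor $C$ nor $\delta$ depends on $\lambda$. Letting
$\lambda\to\infty$ proves Theorem~\ref{thm:main}\ref{main:b}.\qed

\subsection{Extension to $[0,T]\times[0,1]$}

It remains to show that the maximum is not attained where $u$ is deterministic.

\begin{proposition}\label{prop:exceed}
Under Assumptions~\ref{ass:coef} and~\ref{ass:init}, $M_Q(u)>u_0(x^*)$ almost surely.
\end{proposition}

\begin{proof}
For large $n$, let $t_n=n^{-m}$ and let $x_n$ be the point of $[1/n,1-1/n]$ closest
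to $x^*$. Put $z_n=(t_n,x_n)$ and $s_n=\|g_{z_n}\|_\HH$. Regarding $u_0$ as a field
that is constant in time, write $u(z_n)=U(z_n)+Z_n+R_n$, where
\[
Z_n=J\sigma(u_0)(z_n),\qquad
R_n=Ib(u)(z_n)+J\big(\sigma(u)-\sigma(u_0)\big)(z_n).
\]
By \eqref{eq:U} and \eqref{eq:lower},
$|U(z_n)-u_0(x^*)|\le Cn^{-\beta}\le C_1s_n$ for some constant $C_1$. The variable
$Z_n$ is centered Gaussian, with standard deviation at least $s_n/C_\sigma$. By the
Cauchy--Schwarz inequality and It\^o's isometry,
\[
\frac{\|R_n\|_{L^2}}{s_n}\le\sqrt{t_n}\,\big\|\sup_Q|b(u)|\,\big\|_{L^2}
+\Lip(\sigma)\,\Big\|\sup_{s\le t_n,\;y\in[0,1]}|u(s,y)-u_0(y)|\,\Big\|_{L^2}.
\]
This tends to $0$, by continuity of $u$ and dominated convergence. The events
$A_n=\{u(z_n)>u_0(x^*)\}$ therefore satisfy
\[
\PP(A_n)\ge\PP\big(Z_n>(C_1+1)s_n\big)-\PP(|R_n|>s_n)
\ge\PP\big(\xi>C_\sigma(C_1+1)\big)-o(1),
\]
where $\xi$ is a standard normal variable. It follows that $\PP(\limsup_nA_n)>0$.

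The event $A_n$ depends only on the noise up to time $t_n$. So, up to a null set,
$\limsup_nA_n$ is a tail event for the restrictions of $W$ to the strips
$(t_{n+1},t_n]\times[0,1]$, which are independent. By Kolmogorov's zero--one law it
has probability one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:c}]
On $Q\setminus Q_+$ we have $u\le u_0(x^*)$. This is clear at $t=0$, and in
Regime~\ref{reg:D} we have $u(t,0)=u(t,1)=0=u_0(0)\le u_0(x^*)$. By
Proposition~\ref{prop:exceed}, the maximum over $Q$ is thus almost surely attained in
$Q_+$. Write $Q_+$ as a countable union of nonempty compact sets $K_j$. Almost surely,
$M_Q(u)=M_{K_j}(u)$ for some $j$. For every Lebesgue-null Borel set $N$,
part~\ref{main:b} then gives
\[
\PP(M_Q(u)\in N)\le\sum_j\PP(M_{K_j}(u)\in N)=0.\qedhere
\]
\end{proof}

\begin{remark}
The same argument shows that the maximizer is unique, a question left open in
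\cite[Section~1.2]{KSTZ}. Let $K,K'\subset Q_+$ be disjoint nonempty compact sets. By
the Weierstrass theorem there is a polynomial $P$ such that
$\ell=t\varphi(x)P(t,\cos\pi x)$ is positive on $K$ and negative on $K'$. Then
$\psi=e^{\lambda t}\ell$ is a finite sum $\sum_kc_k(t)e_k(x)$ with $c_k$ smooth and
$c_k(0)=0$, so $\psi=Ih$ for the bounded function $h=\sum_k(c_k'+\mu_kc_k)e_k$.
Moreover, $\|\psi\|_\lambda$ does not depend on $\lambda$. Steps~1 and~2 of
Section~\ref{sec:compact} apply with $M_K-M_{K'}$ in place of $M_K$ and
$\delta=\frac12\min_{K\cup K'}|\ell|$. Hence $M_K(u)-M_{K'}(u)$ has a density, and in
particular is almost surely nonzero. Any two points are separated by disjoint closed
rational rectangles. So $u$ has almost surely a single maximizer on any given nonempty
compact subset of $Q_+$, and, under Assumption~\ref{ass:init}, on $Q$.
\end{remark}

\end{document}
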